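\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\let\phi=\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{A Formula for the Singularity Index of a Squeezed Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juhnke-Kubitzke and Nagel proved that the singularity indices of the squeezed complexes $(\Delta_t(U))_{t\geq 0}$ of a shifted order ideal $U$ decrease strictly until they vanish. We give a short proof of this theorem. Describing each facet by the vertices it omits, we compute the singularity index exactly, as a fraction whose numerator weakly decreases and whose denominator strictly increases with $t$. The same description yields short proofs of their results on vertex decomposability, $h$-vectors and Stanley--Reisner ideals, and it determines which squeezed complexes are balls.
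\end{abstract}

\maketitle

\section{Introduction}

Kalai \cite{Ka} used squeezed balls to show that triangulated spheres far outnumber simplicial polytopes, and Murai \cite{Mu} determined the Stanley--Reisner ideals of these balls. In \cite{JN}, Juhnke-Kubitzke and Nagel placed Kalai's construction in a larger family. To a finite shifted order ideal $U$ of monomials in $x_1,\ldots,x_m$, of maximal degree $d$, they attach a pure simplicial complex $\Delta_t(U)$ for each $t\ge 0$. For $t\geq d$ it is a squeezed ball. For smaller $t$ a ridge may lie in more than two facets, and the average excess over two is the singularity index $D(\Delta_t(U))$. They prove that this index decreases strictly with $t$ until it is zero \cite[Theorem 5.12]{JN}.

Their proof, the only one known to us, injects the ridges of degree at least three of $\Delta_t(U)$ into those of $\Delta_{t-1}(U)$. It rests on a four-part technical lemma, on several pages of nested cases, and on Kalai's theorem that squeezed balls are pseudomanifolds. In this note we compute the index instead. If $a_j(u)$ denotes the exponent of $x_j$ in $u$ and $s_j(u)=a_1(u)+\cdots+a_j(u)$, then
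\begin{equation}\label{eq:main}
D(\Delta_t(U))=\frac{\displaystyle\sum_{u\in U}\ \sum_{\substack{1\le j<m\\ s_j(u)>t}}a_j(u)}{\displaystyle\sum_{u\in U}(d+t-\deg u)}
\end{equation}
(see Theorem~\ref{thm:formula}). The monotonicity can be read off from this expression (see Theorem~\ref{thm:monotone}). The proof consists of one exchange lemma and one double count, and it uses only the definitions.

The method also gives short proofs of the structural results of \cite{JN}: squeezed complexes are vertex decomposable (see Theorem~\ref{thm:vd}), and their $h$-vectors and Stanley--Reisner ideals are given explicitly by $U$ (see Theorem~\ref{thm:SR}). For the ideals, no generic initial ideals or Hilbert functions are needed. Moreover, for $m\ge2$ the complex $\Delta_t(U)$ turns out to be a ball exactly when $x_{m-1}^{t+1}\notin U$ (see Corollary~\ref{cor:ball}). This settles \cite[Problem 6.2]{JN}.

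Several of the tools are familiar. Recognizing facets by a parity condition on the omitted vertices is the idea of Gale's evenness condition \cite{Ga}. Exchanging a vertex for the next omitted one is a move used by Lee \cite{Le} to shell squeezed spheres; see also \cite{Gr}. Assigning each face to the first facet that contains it is the usual bookkeeping for shellings, and encoding monomials by partial sums of exponents is standard for strongly stable ideals (see, e.g., \cite{Fl}). What we add is the count of \emph{all} exchanges of a vertex for a larger one, and the resulting formula \eqref{eq:main}.

Section~\ref{sec:prelim} fixes the notation. The exchange lemma is proved in Section~\ref{sec:squeezed}, and the formula and the monotonicity theorem in Section~\ref{sec:index}. Section~\ref{sec:further}, which is not needed for them, treats the structural results. We end with a question that remains.

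\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\ldots\}$, $[a,b]=\{c\in\N \mid a\le c\le b\}$ and $[n]=[1,n]$.

\subsection{Simplicial complexes}
Let $\Delta$ be a pure simplicial complex whose facets have $e$ elements. A \emph{ridge} is a face with $e-1$ elements, and its \emph{degree} $\deg R$ is the number of facets containing it. Following \cite[Definition 5.2]{JN}, the \emph{singularity index} of $\Delta$ is
\[
D(\Delta)=\frac{\sum_{R\text{ ridge}}\max\{0,\deg R-2\}}{\#\{\text{ridges of }\Delta\}}.
\]

The remaining notions are used only in Section~\ref{sec:further}. The \emph{$h$-vector} of $\Delta$ is defined by $\sum_i h_i z^{e-i}=\sum_{S\in\Delta}(z-1)^{e-|S|}$. A pure complex is \emph{vertex decomposable} if it is $\{\emptyset\}$ or has a \emph{shedding vertex}, that is, a vertex whose link and deletion are pure and vertex decomposable. Taking cones preserves this property. A \emph{pseudomanifold} is a strongly connected pure complex all of whose ridges have degree at most two.

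\subsection{Shifted order ideals}
Fix $m\geq1$. A \emph{shifted order ideal} is a finite set $U$ of monomials in $x_1,\ldots,x_m$ that contains all the variables, is closed under taking divisors, and is closed under replacing a factor $x_i$ by $x_j$ with $i<j\le m$.

For a monomial $u$ let $a_j(u)$ and $s_j(u)$ be as in the introduction, with $s_0(u)=0$. The map $u\mapsto(s_1(u),\ldots,s_m(u))$ is a bijection from the monomials onto the weakly increasing sequences in $\N^m$. Whenever we write $u=x_{i_1}\cdots x_{i_r}$, the indices are weakly increasing. Thus $i_\ell\le j$ if and only if $\ell\le s_j(u)$.

\begin{lemma}\label{lem:order}
Let $U$ be a shifted order ideal and $u\in U$. If a monomial $w$ satisfies $s_j(w)\le s_j(u)$ for all $j\in[m]$, then $w\in U$.
\end{lemma}

\begin{proof}
Write $u=x_{i_1}\cdots x_{i_r}$ and $w=x_{k_1}\cdots x_{k_p}$. For $\ell\in[p]$ we have $\ell\le s_{k_\ell}(w)\le s_{k_\ell}(u)$, so $\ell\le r$ and $i_\ell\le k_\ell$. Hence $w$ arises from the divisor $x_{i_1}\cdots x_{i_p}$ of $u$ by raising indices.
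\end{proof}

\section{Squeezed complexes}\label{sec:squeezed}

In this section we describe the facets of a squeezed complex by their complements and decide which exchanges lead from one facet to another. From now on $U$ is a shifted order ideal of maximal degree $d$, and $t\geq0$ is an integer. Put $n=m+d+t$ and
\[
g(s)=s+\min\{s,t\},\qquad G=g(\N)=\{0,2,4,\ldots,2t,\ 2t+1,2t+2,\ldots\}.
\]
The function $g$ is strictly increasing, and $g(s)-1\in G$ if and only if $s>t$.

\begin{definition}[{\cite[Definition 3.1]{JN}}]
The \emph{squeezed complex} $\Delta_t(U)$ is the simplicial complex on $[n]$ whose facets are the sets
\[
F_t(u)=\bigcup_{\ell=1}^{r}\,[\,i_\ell+g(\ell-1),\ i_\ell+g(\ell)-1\,]\ \cup\ [\,m+g(r)+1,\ n\,],
\]
where $u=x_{i_1}\cdots x_{i_r}\in U$.
\end{definition}

The $\ell$-th interval is the pair $\{i_\ell+2\ell-2,\,i_\ell+2\ell-1\}$ if $\ell\le t$ and the singleton $\{i_\ell+\ell+t-1\}$ if $\ell>t$. So this is the definition in \cite{JN}, with its two cases written as one.

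Call the elements of $[n]\setminus F$ the \emph{gaps} of a set $F\subseteq[n]$. The intervals with $i_\ell=j$ are those with $s_{j-1}(u)<\ell\le s_j(u)$, and their union is $[\,j+g(s_{j-1}(u)),\ j+g(s_j(u))-1\,]$. Therefore the gaps of $F_t(u)$ are, in increasing order,
\begin{equation}\label{eq:gaps}
c_j(u)=j+g(s_j(u)),\qquad j=1,\ldots,m.
\end{equation}
In particular, $F_t(u)$ has $d+t$ elements and determines $u$. We also set $c_0(u)=0$ and $c_{m+1}(u)=n+1$, and we drop the argument $u$ when it is fixed.

For a facet $F$ and a vertex $v\in F$, let $\lambda(F,v)$ be the number of gaps $c>v$ of $F$ such that $(F\setminus\{v\})\cup\{c\}$ is again a facet.

\begin{lemma}\label{lem:exchange}
Let $u\in U$ and $v\in F=F_t(u)$, and let $j\in[m+1]$ be such that $c_{j-1}<v<c_j$. Then:
\begin{itemize}
\item[(i)] $\lambda(F,v)\geq1$ if and only if $j\le m$ and $v-j\in G$.
\item[(ii)] $\lambda(F,v)\geq2$ if and only if $j<m$, $v-j\in G$ and $s_j>t$.
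\end{itemize}
\end{lemma}

\begin{proof}
The gaps above $v$ are the $c_k$ with $j\le k\le m$. The set $F^k=(F\setminus\{v\})\cup\{c_k\}$ has the gaps
\[
(c'_1,\ldots,c'_m)=(c_1,\ldots,c_{j-1},\ v,\ c_j,\ldots,c_{k-1},\ c_{k+1},\ldots,c_m).
\]
If $F^k$ is a facet, then all $c'_i-i$ lie in $G$ by \eqref{eq:gaps}. Conversely, suppose they do. As they increase weakly, there is a monomial $w$ with $c'_i-i=g(s_i(w))$ for all $i$. Since $c'_i\le c_i$, Lemma~\ref{lem:order} gives $w\in U$, so $F^k=F_t(w)$ is a facet.

We have $c'_i=c_i$ unless $j\le i\le k$. Hence $F^k$ is a facet if and only if
\[
v-j\in G\qquad\text{and}\qquad g(s_i)-1\in G\ \text{ for } j\le i<k .
\]
Increasing $k$ only adds conditions. So $\lambda(F,v)\ge1$ means that $j\le m$ and $F^j$ is a facet, and $\lambda(F,v)\geq2$ means that $j+1\le m$ and $F^{j+1}$ is a facet. These are the stated conditions, because $g(s_j)-1\in G$ if and only if $s_j>t$.
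\end{proof}

\section{Singularity indices}\label{sec:index}

We now count ridges by means of Lemma~\ref{lem:exchange}.

\begin{theorem}\label{thm:formula}
The complex $\Delta_t(U)$ has $\sum_{u\in U}(d+t-\deg u)$ ridges, and
\[
\sum_{R\text{ ridge}}\max\{0,\deg R-2\}=\sum_{u\in U}\ \sum_{\substack{1\le j<m\\ s_j(u)>t}}a_j(u).
\]
Consequently, \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Consider the pairs $(F,v)$ with $F$ a facet and $v\in F$. First group them by the ridge $R=F\setminus\{v\}$. If $v_1>\cdots>v_\delta$ are the vertices that complete $R$ to a facet, then $\lambda(R\cup\{v_i\},v_i)=i-1$. So $R$ accounts for exactly one pair with $\lambda=0$ and for exactly $\max\{0,\deg R-2\}$ pairs with $\lambda\geq2$.

Now group the pairs by the facet $F=F_t(u)$. Let $j\in[m]$. As $v$ runs through the integers strictly between $c_{j-1}$ and $c_j$, the number $v-j$ runs through $[\,g(s_{j-1}),\,g(s_j)-1\,]$. This interval contains exactly $s_j-s_{j-1}=a_j$ elements of $G$. By Lemma~\ref{lem:exchange}(i), exactly $a_1+\cdots+a_m=\deg u$ vertices of $F$ have $\lambda\geq1$, so $d+t-\deg u$ have $\lambda=0$. By Lemma~\ref{lem:exchange}(ii), the number of vertices with $\lambda\geq2$ is the sum of the $a_j$ with $j<m$ and $s_j>t$. Summing over $u\in U$ gives both formulas.
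\end{proof}

The theorem of Juhnke-Kubitzke and Nagel follows at once.

\begin{theorem}[{\cite[Theorem 5.12]{JN}}]\label{thm:monotone}
Let $U$ be a shifted order ideal of maximal degree $d$, and let $t\geq0$. If $D(\Delta_t(U))\neq0$, then $D(\Delta_{t+1}(U))<D(\Delta_t(U))$. If $D(\Delta_t(U))=0$, then $D(\Delta_{t+1}(U))=0$. Moreover, $D(\Delta_d(U))=0$.
\end{theorem}

\begin{proof}
When $t$ is replaced by $t+1$, the numerator in \eqref{eq:main} can only lose some of its non-negative summands, while the positive denominator grows by $\#U$. For $t=d$ the numerator is an empty sum, since $s_j(u)\le d$ for all $u\in U$.
\end{proof}

\begin{example}
Let $m=2$, and let $U$ consist of all monomials of degree at most three except $x_1^3$. The denominator in \eqref{eq:main} is $10+9t$. The numerator is the sum of those exponents $a_1(u)$ that exceed $t$; three monomials have $a_1=1$ and two have $a_1=2$. The indices for $t=0,1,2$ are therefore $\frac{7}{10}$, $\frac{4}{19}$ and $0$. (The first value is printed as $\frac79$ in \cite[Example 5.6]{JN}. The complex $\Delta_0(U)$ consists of nine of the ten triangles on five vertices, so it has ten ridges.)
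\end{example}

\section{Combinatorial and algebraic properties}\label{sec:further}

In this section we reprove the structural results of \cite{JN} from \eqref{eq:gaps} and then identify the squeezed complexes that are balls.

\begin{theorem}[{\cite[Theorem 3.8]{JN}}]\label{thm:vd}
The complex $\Delta_t(U)$ is vertex decomposable, and $1$ is a shedding vertex.
\end{theorem}

\begin{proof}
Let $0\le k\le n$, and let $A$ be the intersection of some facet with $[k]$. Consider all facets $F$ with $F\cap[k]=A$, and let $\Gamma(k,A)$ be the pure complex generated by the sets $F\setminus[k]$. We show by descending induction on $k$ that $\Gamma(k,A)$ is vertex decomposable. For $k=n$ it is $\{\emptyset\}$.

Let $k<n$ and $v=k+1$. If $v$ lies in none of the facets considered, then $\Gamma(k,A)=\Gamma(v,A)$. If it lies in all of them, then $\Gamma(k,A)$ is a cone over $\Gamma(v,A\cup\{v\})$. Otherwise, put $j=k-|A|+1$. Each facet considered has $j-1$ gaps below $v$, and $v$ is the $j$-th gap of one of them. Hence $j\le m$ and $v-j\in G$. By Lemma~\ref{lem:exchange}(i), in every facet considered that contains $v$ we can exchange $v$ for a larger vertex. Thus the deletion of $v$ from $\Gamma(k,A)$ is $\Gamma(v,A)$. The link of $v$ is $\Gamma(v,A\cup\{v\})$, so $v$ is a shedding vertex.

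Finally, $\Gamma(0,\emptyset)=\Delta_t(U)$, and here the last case occurs because $1\in F_t(x_1)\setminus F_t(1)$.
\end{proof}

For an arbitrary monomial $u=x_{i_1}\cdots x_{i_r}$ in $x_1,\ldots,x_m$, define $c_1(u),\ldots,c_m(u)$ by \eqref{eq:gaps} and put
\[
R_t(u)=\{i_\ell+g(\ell-1)\mid \ell\in[r]\}=\{j+g(s)\mid j\in[m],\ s_{j-1}(u)\le s<s_j(u)\}.
\]
This set has $\deg u$ elements. The monomial $\phi_t(u)=\prod_{v\in R_t(u)}x_v$ is the one defined in \cite[Definition 3.13]{JN}. Let $\K$ be a field, and let $I(U)\subset\K[x_1,\ldots,x_m]$ be the ideal generated by the monomials outside $U$. The Stanley--Reisner ideal of $\Delta_t(U)$ is the ideal of $\K[x_1,\ldots,x_n]$ generated by the products $\prod_{v\in S}x_v$, where $S\subseteq[n]$ is not a face. For $t\geq d$, the two parts of the next result go back to Kalai \cite{Ka} and Murai \cite[Proposition 4.1]{Mu}, respectively.

\begin{theorem}[{\cite[Corollary 3.9 and Theorem 3.15]{JN}}]\label{thm:SR}
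\
\begin{itemize}
\item[(i)] $h_i(\Delta_t(U))$ is the number of monomials of degree $i$ in $U$.
\item[(ii)] The Stanley--Reisner ideal of $\Delta_t(U)$ is generated by the $\phi_t(u)$, where $u$ runs through the minimal monomial generators of $I(U)$.
\end{itemize}
\end{theorem}

\begin{proof}
For $S\subseteq[n]$ there is a unique monomial $u=u_S$ such that $R_t(u)\subseteq S$ and $c_1(u),\ldots,c_m(u)\notin S$. Indeed, these conditions say precisely that, for each $j$, the number $s_j(u)$ is the least $s\geq s_{j-1}(u)$ with $j+g(s)\notin S$. If $u_S\in U$, then $S\subseteq F_t(u_S)$, so $S$ is a face.

Next, if $u\notin U$, then $R_t(u)$ is not a face. To see this, let $w\in U$. By Lemma~\ref{lem:order} there is a least $j$ with $s_j(u)>s_j(w)$. Then $s_{j-1}(u)\le s_j(w)<s_j(u)$, so $R_t(u)$ contains the gap $j+g(s_j(w))$ of $F_t(w)$. It follows that $S$ is a face if and only if $u_S\in U$.

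(i) By the above, the sets $\{S\mid R_t(u)\subseteq S\subseteq F_t(u)\}$ with $u\in U$ partition $\Delta_t(U)$. The sum of $(z-1)^{d+t-|S|}$ over such a set is $z^{d+t-\deg u}$.

(ii) A minimal generator $u$ of $I(U)$ has degree at most $d+1$. So $R_t(u)$ is a subset of $[n]$, and it is not a face. Conversely, let $S\subseteq[n]$ be a non-face, and write $u_S=x_{i_1}\cdots x_{i_r}$. As $u_S\notin U$, there is a least $p$ with $u=x_{i_1}\cdots x_{i_p}\notin U$. Each $u/x_{i_\ell}$ arises from $u/x_{i_p}\in U$ by raising at most one index, so it lies in $U$. Hence $u$ is a minimal generator of $I(U)$, and $R_t(u)\subseteq R_t(u_S)\subseteq S$.
\end{proof}

For the last result we quote two classical facts. A vertex decomposable complex is shellable, hence strongly connected \cite{PB}, and a shellable pseudomanifold is a ball or a sphere \cite{DK}.

\begin{corollary}\label{cor:ball}
For $m\geq2$ the following conditions are equivalent:
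\begin{itemize}
\item[(a)] $\Delta_t(U)$ is a ball.
\item[(b)] $\Delta_t(U)$ is a pseudomanifold.
\item[(c)] $D(\Delta_t(U))=0$.
\item[(d)] $x_{m-1}^{t+1}\notin U$.
\end{itemize}
\end{corollary}

\begin{proof}
If $x_{m-1}^{t+1}\in U$, it contributes $t+1$ to the numerator in \eqref{eq:main}. Conversely, if $s_j(u)>t$ for some $u\in U$ and $j<m$, then $x_{m-1}^{t+1}\in U$ by Lemma~\ref{lem:order}. So (c) and (d) are equivalent.

Clearly (a) implies (b), and (b) implies (c). Assume (c). By Theorem~\ref{thm:vd} and the quoted facts, $\Delta_t(U)$ is a ball or a sphere. Since $x_{m-1}\in U$, condition (d) forces $t\geq1$. Then $h_{d+t}=0$ by Theorem~\ref{thm:SR}(i). Up to sign this number is the reduced Euler characteristic, so $\Delta_t(U)$ is not a sphere.
\end{proof}

\section{Open questions}

Corollary~\ref{cor:ball} identifies the balls among the complexes $\Delta_t(U)$ with $t<d$, but it does not describe their boundaries. It allows the problem raised in \cite[Question 6.3]{JN} to be put in the following explicit form, which we leave open.

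\begin{question}
Let $m\geq2$ and $t<d$, and suppose that $x_{m-1}^{t+1}\notin U$. Is the boundary of $\Delta_t(U)$ isomorphic to one of Kalai's squeezed spheres?
\end{question}

\end{document}
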